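\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_\omega}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A short proof for upper-critical Choquard equations]
{A Short Proof of Existence and Concentration of Normalized Solutions for
Upper-Critical Fractional Choquard Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35J60, 35B40}
\keywords{Fractional Choquard equations; normalized solutions; Pohozaev
identity; semiclassical concentration}

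\begin{abstract}
Aikyn, Chen, Ruzhansky, and Yang proved that a fractional Choquard equation
with upper-critical growth and a continuous potential well has semiclassical
solutions of every prescribed mass, and that these solutions concentrate at
the zeros of the potential. We give a shorter and more elementary proof. The
Pohozaev identity is derived in the energy space by comparing a solution with
its dilations. One scaling inequality gives the compactness of almost
minimizers, and a descent flow gives a critical point near the Pohozaev set.
The argument needs no regularity theory, no rearrangements, and no cutoff of
the energy. It produces positive solutions and applies to Riesz potentials of
every order $0<\alpha<N$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
 (-\Delta)^s u+V(\varepsilon x)u
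 =\lambda u+(I_\alpha*|u|^p)|u|^{p-2}u+(I_\alpha*|u|^q)|u|^{q-2}u
 \quad\text{in }\R^N.
\end{equation}
The parameters $\varepsilon,a>0$ are given, and the unknowns are
$\lambda\in\R$ and a real function $u$ in
\[
 S(a):=\{u\in H^s(\R^N):\|u\|_2^2=a\}.
\]
Here $I_\alpha(x)=A_{N,\alpha}|x|^{\alpha-N}$, with $A_{N,\alpha}>0$, is the
Riesz kernel. Our hypotheses on the exponents are
\begin{equation}\label{eq:exp}
\begin{gathered}
 N\ge2,\qquad 0<s<\min\{1,N/4\},\qquad 0<\alpha<N,\\
 \frac{N+2s+\alpha}{N}<q<p=\frac{N+\alpha}{N-2s},
\end{gathered}
\end{equation}
and those on the potential are
\begin{equation}\tag{V}\label{eq:V}
 V\in C(\R^N)\cap L^\infty(\R^N),\qquad V\ge0=V(0),\qquad
 V_\infty:=\liminf_{|x|\to\infty}V(x)>0.
\end{equation}
Thus $q$ lies above the $L^2$-critical exponent, and $p$ is the upper critical
exponent of the Hardy--Littlewood--Sobolev (HLS) inequality. The zero set of
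$V$ is denoted by $M$.

With $u_\pm=\max\{\pm u,0\}$, put
\[
 A(u):=\|(-\Delta)^{s/2}u\|_2^2,\qquad
 B_r(u):=\int_{\R^N}(I_\alpha*u_+^r)u_+^r\,dx,\qquad
 \gamma:=\frac{Nq-N-\alpha}{2sq}.
\]
As in \cite[Section~3]{ACRY}, a \emph{ground state} of the autonomous problem
is a weak solution of \eqref{eq:main} with $V\equiv0$, for some $\lambda$,
which minimizes
\[
 E(u):=\frac12A(u)-\frac1{2p}B_p(|u|)-\frac1{2q}B_q(|u|)
\]
on the Pohozaev set
\begin{equation}\label{eq:Pset}
 \{u\in S(a):A(u)=B_p(|u|)+\gamma B_q(|u|)\}.
\end{equation}

For background on Choquard equations we refer to the survey \cite{MVS}. The
mountain-pass approach to $L^2$-supercritical problems with prescribed mass
goes back to Jeanjean \cite{Jeanjean}. Autonomous fractional Choquard
equations of this type were solved by Li and Luo \cite{LiLuo} below the upper
critical exponent, and in \cite{HRZ,LHM} at that exponent.

Existence and concentration for \eqref{eq:main} are due to Aikyn, Chen,
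Ruzhansky, and Yang \cite[Theorem~1.1]{ACRY}, who assume in addition that
$\alpha>N-4s$. To identify the limiting profile they need the Pohozaev identity
for the autonomous equation. They obtain it from integrability and Schauder
iterations based on \cite{Ambrosio}, followed by the nonlocal
integration-by-parts formulas of \cite{CGT}. The same route is taken in the
later work \cite{ChenYang}. The proof in \cite{ACRY} also relies on
symmetrization, the equality case of the Riesz rearrangement inequality, strict
monotonicity of the ground level in the mass, a splitting lemma for the
derivatives of the Hartree terms, and a cutoff of the energy.

We show that all these steps can be avoided. The following statement contains
\cite[Theorem~1.1]{ACRY}. It adds the range $0<\alpha\le N-4s$ and the
positivity of $u_\varepsilon$.

\begin{theorem}\label{thm:main}
Let \eqref{eq:exp} and \eqref{eq:V} hold, and let $a>0$. There is
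$\varepsilon_a>0$ such that, whenever $0<\varepsilon<\varepsilon_a$, equation
\eqref{eq:main} has two distinct weak solutions
$(\pm u_\varepsilon,\lambda_\varepsilon)$ with
\[
 u_\varepsilon\in S(a),\qquad u_\varepsilon>0,\qquad \lambda_\varepsilon<0.
\]
Every sequence $\varepsilon_n\to0$ has a subsequence along which, for suitable
$z_n\in\R^N$ and a positive ground state $w$ of the autonomous problem,
\[
 u_{\varepsilon_n}(\,\cdot+z_n)\to w\quad\text{in }H^s(\R^N),
 \qquad \dist(\varepsilon_nz_n,M)\to0.
\]
\end{theorem}

The main simplification is the proof of the Pohozaev identity in
Lemma~\ref{lem:poh}. If the identity failed for a solution $v$, the normalized
differences between $v$ and its dilations would tend weakly to zero. The
equation then forces them to tend strongly to zero, which is absurd. Next, the
scaling inequality of Lemma~\ref{lem:scale} excludes both critical bubbling and
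loss of mass, without any symmetry. Finally, we localize with a scalar Pohozaev
quotient and let the descent flow raise the energy slightly, so that the flow
needs no cutoff either. The regularity and radial symmetry of ground states,
which are intermediate results in \cite{ACRY}, are neither used nor reproved.

Several ideas are borrowed. From \cite{ACRY} we keep the functional $K$, the
comparison with an $L^2$ bubble, the absorption of a small remainder in the
Palais--Smale analysis, and the plan of deforming a dilation path with the help
of a gradient bound on an annular region. Local deformations of this kind are
familiar from Byeon and Jeanjean \cite{BJ}. Minimizing a positive functional
where the Pohozaev functional is nonpositive is a standard device, see for
instance \cite{IMN}, and so is the splitting argument of Brezis and Lieb
\cite{BL}. Lemma~\ref{lem:poh} adapts Nirenberg's difference quotients
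\cite{Nirenberg} to dilations, and it treats concave powers by Picone's
inequality \cite{BF}, in the spirit of Brezis and Oswald \cite{BO}. Ortega
\cite{Ortega} also derives a Pohozaev identity by comparing the weak equations
of a solution and of its deformation, for bounded solutions and locally
Lipschitz nonlinearities on bounded domains.

The tools are collected in Section~\ref{sec:pre}. Section~\ref{sec:aut} proves
the compactness of almost minimizers and the Pohozaev identity.
Section~\ref{sec:non} deals with Palais--Smale sequences, and the proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

From now on \eqref{eq:exp} and \eqref{eq:V} are in force, $a>0$ is fixed, and
$r$ stands for either $p$ or $q$. Integrals are over $\R^N$ unless a domain is
shown. We write $H=H^s(\R^N)$ and $\|u\|^2=A(u)+\|u\|_2^2$, and we denote the
dual space by $H^*$. We use freely the embedding $H\subset L^\ell$ for
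$2\le\ell\le2_s^*:=2N/(N-2s)$, the compactness of
$H\subset L^2_{\rm loc}$, and the formula
\[
 A(u,\varphi)=c_{N,s}\iint
 \frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\,dx\,dy,
 \qquad c_{N,s}>0,
\]
for the bilinear form of $A$; see \cite{DPV}. This formula gives
$A(u_+,u_-)\le0$, and hence
\begin{equation}\label{eq:parts}
 A(u_\pm)\le\pm A(u,u_\pm),\qquad A(u_\pm)\le A(u),\qquad A(|u|)\le A(u).
\end{equation}
For $\omega>0$ let $\E(u,\varphi)=A(u,\varphi)+\omega\int u\varphi$ and
$\E(u)=\E(u,u)$.

With $\tau:=2N/(N+\alpha)$, the HLS inequality \cite{Lieb} states that
\begin{equation}\label{eq:HLS}
 D(f_1,f_2):=\int(I_\alpha*f_1)f_2
 \quad\text{satisfies}\quad
 |D(f_1,f_2)|\le C\|f_1\|_\tau\|f_2\|_\tau.
\end{equation}
Put $\beta:=q\gamma$. By \eqref{eq:exp},
\[
 1<\beta<q<p,\qquad 0<\gamma<1,\qquad 2<q\tau<p\tau=2_s^*,\qquad
 \frac1{q\tau}=\frac{1-\gamma}2+\frac\gamma{2_s^*}.
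\]
The HLS, H\"older, and Sobolev inequalities therefore give
\begin{equation}\label{eq:GN}
 B_p(u)\le CA(u)^p,\qquad
 B_q(u)\le C\|u\|_{q\tau}^{2q}\le CA(u)^\beta
 \qquad(u\in S(a)).
\end{equation}
The map $u\mapsto u_+^r$ is $C^1$ from $L^{r\tau}$ to $L^\tau$. Thus
$B_r\in C^1(H)$, and $B_r'=2rg_r$ is bounded on bounded sets, where
\[
 g_r(u):=(I_\alpha*u_+^r)u_+^{r-1}\in L^{(r\tau)'}\subset H^*,
 \qquad g:=g_p+g_q.
\]
We need three further classical facts.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(i)] \textup{(\cite{Lieb,CT})} The function
$U(x)=(1+|x|^2)^{-(N-2s)/2}$ is extremal for the Sobolev inequality
$\|u\|_{2_s^*}^2\le CA(u)$, and $f_1=f_2=U^p$ is extremal for \eqref{eq:HLS}.
Hence $U$ attains the best constant $\mathcal S_\alpha>0$ in
$\mathcal S_\alpha B_p(u)^{1/p}\le A(u)$.
\item[(ii)] \textup{(Lions' lemma, \cite[Section~2]{FQT})} If $(u_n)$ is bounded
in $H$ and $\sup_z\int_{|x-z|<1}u_n^2\to0$, then $u_n\to0$ in $L^\ell$ for
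$2<\ell<2_s^*$.
\item[(iii)] \textup{(\cite[Section~3]{FQT})} For $\omega>0$, the operator
$((-\Delta)^s+\omega)^{-1}$ is the convolution with a strictly positive
integrable kernel.
\end{enumerate}
\end{lemma}

The next lemma describes the Hartree terms under weak convergence.

\begin{lemma}\label{lem:weak}
Let $y_n\rightharpoonup0$ and $f_n\to f$ in $H$. Then
\begin{enumerate}
\item[(i)] $|y_n|\rightharpoonup0$ in $L^2$, $|y_n|^r\rightharpoonup0$ in
$L^\tau$, and $|f_n|^{r-\sigma}|y_n|^\sigma\to0$ in $L^\tau$ for $0<\sigma<r$;
\item[(ii)] $B_r(f+y_n)=B_r(f)+B_r(y_n)+o(1)$;
\item[(iii)] $\int g_r(f+y_n)y_n\le C_0\|y_n\|^{2r}+o(1)$, where $C_0$ depends
only on $N,s,\alpha,q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $y_n\to0$ in measure on bounded sets. A sequence with this property
which is bounded in $L^\ell$, $1<\ell<\infty$, tends weakly to zero there. This
gives the first two claims of (i), and also
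$|y_n|^{\sigma\tau}\rightharpoonup0$ in $L^{r/\sigma}$. The third claim follows
because $|f_n|^{(r-\sigma)\tau}$ converges strongly in the dual space
$L^{r/(r-\sigma)}$.

For real $b,c$ one has
$|(b+c)_+^r-b_+^r-c_+^r|\le C(|b|^{r-1}|c|+|b||c|^{r-1})$. So (i) yields
$(f+y_n)_+^r=f_+^r+(y_n)_+^r+o(1)$ in $L^\tau$, as well as
$D(|f|^r,|y_n|^r)\to0$. This proves (ii). Likewise,
\[
 \int g_r(f+y_n)y_n
 \le CD\bigl(|f|^r+|y_n|^r,\ |f|^{r-1}|y_n|+|y_n|^r\bigr)
 =CD(|y_n|^r,|y_n|^r)+o(1),
\]
and (iii) follows from the HLS and Sobolev inequalities.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $W\in L^\infty(\R^N)$ with $\inf W>0$, and let $v\in H\setminus\{0\}$ be a
weak solution of $(-\Delta)^sv+Wv=g(v)$. Then $v>0$. If $W$ is a constant
$\omega$, then Picone's inequality holds:
\begin{equation}\label{eq:picone}
 \int\frac{g(v)}v\,\varphi^2\le\E(\varphi)\qquad(\varphi\in H).
\end{equation}
\end{lemma}

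\begin{proof}
Testing with $v_-$ and using \eqref{eq:parts} gives $\int Wv_-^2\le0$, so
$v\ge0$. For $\omega=\|W\|_\infty$, the function
$((-\Delta)^s+\omega)v=g(v)+(\omega-W)v$ is nonnegative and nonzero. Hence
$v>0$ by Lemma~\ref{lem:known}(iii).

Let $W\equiv\omega$, $\varphi\in C_c^\infty(\R^N)$, and $\nu>0$. Then
$\varphi^2/(v+\nu)\in H$. With $b=v(x)+\nu$ and $c=v(y)+\nu$, we have
\[
 (b-c)\Bigl(\frac{\varphi(x)^2}b-\frac{\varphi(y)^2}c\Bigr)
 \le(\varphi(x)-\varphi(y))^2,
\]
because $\frac cb\varphi(x)^2+\frac bc\varphi(y)^2\ge2\varphi(x)\varphi(y)$.
Consequently,
\[
 \int\frac{g(v)}{v+\nu}\,\varphi^2
 =\E\Bigl(v,\frac{\varphi^2}{v+\nu}\Bigr)\le\E(\varphi).
\]
Let $\nu\to0$, and extend the result to $\varphi\in H$ by density and Fatou's
lemma.
\end{proof}

\section{The autonomous problem}\label{sec:aut}

\begin{definition}
For $u\in H$ let
\begin{align*}
 J_0(u)&:=\frac12A(u)-\frac1{2p}B_p(u)-\frac1{2q}B_q(u),\qquad
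 P(u):=A(u)-B_p(u)-\gamma B_q(u),\\
 K(u)&:=J_0(u)-\frac1{2\beta}P(u)
 =\frac{\beta-1}{2\beta}A(u)+\frac{p-\beta}{2p\beta}B_p(u).
\end{align*}
The \emph{Pohozaev quotient} of $u\ne0$ is $R(u):=P(u)/A(u)$. Further, let
\[
 \mathcal P:=\{u\in S(a):P(u)=0\},\qquad m:=\inf_{\mathcal P}J_0,\qquad
 \mathcal G:=\{u\in\mathcal P:J_0(u)=m\}.
\]
\end{definition}

We parametrize the $L^2$-unitary dilations as
$u_t(x):=t^{N/(4s)}u(t^{1/(2s)}x)$, $t>0$. The curve $t\mapsto u_t$ is
continuous in $H$, and
\begin{equation}\label{eq:dil}
\begin{gathered}
 A(u_t)=tA(u),\qquad B_p(u_t)=t^pB_p(u),\qquad B_q(u_t)=t^\beta B_q(u),\\
 \frac d{dt}J_0(u_t)=\frac{P(u_t)}{2t}.
\end{gathered}
\end{equation}
If $u_+\ne0$, then $R(u_t)$ decreases strictly from $1$ to $-\infty$ as $t$
runs through $(0,\infty)$, and its zero is the strict global maximum point of
$J_0(u_t)$. In particular $\mathcal P\ne\emptyset$, and $0\le m<\infty$ since
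$J_0=K$ on $\mathcal P$. Note also that $u\ne0$ and $P(u)\le0$ imply
$u_+\ne0$, and so $B_q(u)>0$.

\subsection{The ground level and almost minimizers}

\begin{lemma}\label{lem:scale}
If $u\in H$, $0<\|u\|_2^2\le a$, and $P(u)\le0$, then $K(u)\ge m$, with strict
inequality unless $u\in\mathcal P$. Moreover,
\begin{equation}\label{eq:bubble}
 m<\frac{p-1}{2p}\,\mathcal S_\alpha^{p/(p-1)}.
\end{equation}
\end{lemma}

\begin{proof}
The scaling $u\mapsto k^{(N-2s)/2}u(k\,\cdot)$ preserves $A$, $B_p$, and $K$.
It multiplies $\|u\|_2^2$ by $k^{-2s}$ and $B_q$ by $k^{-(N-2s)(p-q)}$. The
first claim is clear for $u\in\mathcal P$. If $u\notin\mathcal P$, then
$\|u\|_2^2<a$ or $P(u)<0$. In both cases the scaling with a suitable $k\le1$
produces $v\in S(a)$ with $P(v)<0$ and $K(v)=K(u)$. Then $v_t\in\mathcal P$ for
some $t<1$, and $m\le K(v_t)<K(v)=K(u)$.

Since $N>4s$, the function $U$ of Lemma~\ref{lem:known}(i) belongs to $H$. A
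positive multiple $u$ of $U$ satisfies
$A(u)=B_p(u)=\mathcal S_\alpha^{p/(p-1)}$, and after the above scaling also
$u\in S(a)$. As $P(u)=-\gamma B_q(u)<0$, we get $m<K(u)$, which is
\eqref{eq:bubble}.
\end{proof}

\begin{lemma}\label{lem:min}
Let $u_n\in S(a)$, $R(u_n)\to0$, and $\limsup J_0(u_n)\le m$. Then a
subsequence of $(u_n)$ converges in $H$, after translations, to an element of
$\mathcal G$. In particular, $\mathcal G$ is nonempty and compact up to
translations.
\end{lemma}

\begin{proof}
On $S(a)$, the definition of $K$ and \eqref{eq:GN} give
\[
 J_0\ge\frac{\beta-1+R}{2\beta}\,A,\qquad
 1-R\le C(A^{p-1}+A^{\beta-1}).
\]
We may therefore assume that $A(u_n)\to\ell\in(0,\infty)$. Then $P(u_n)\to0$
and $\limsup K(u_n)\le m$.

If $B_q(u_n)\to0$, then $B_p(u_n)\to\ell$. Hence
$\ell\ge\mathcal S_\alpha^{p/(p-1)}$ and $K(u_n)\to\frac{p-1}{2p}\ell$, which
contradicts \eqref{eq:bubble}. So $u_n\not\to0$ in $L^{q\tau}$. By
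Lemma~\ref{lem:known}(ii), after translating and taking a subsequence,
$u_n\rightharpoonup w\ne0$. For $y_n=u_n-w$, Lemma~\ref{lem:weak}(ii) gives
\begin{equation}\label{eq:split}
 \|y_n\|_2^2\to a-\|w\|_2^2,\qquad P(y_n)\to-P(w),\qquad
 K(w)+\limsup K(y_n)\le m.
\end{equation}
If $P(w)>0$, then Lemma~\ref{lem:scale} gives $K(y_n)\ge m$ for large $n$. This
is impossible, because $K(w)>0$. Thus $P(w)\le0$, and Lemma~\ref{lem:scale}
applies to $w$. Together with \eqref{eq:split}, it gives $K(w)=m$,
$w\in\mathcal P$, and $K(y_n)\to0$. Therefore $w\in\mathcal G$,
$\|y_n\|_2\to0$, and $A(y_n)\to0$.
\end{proof}

\subsection{The Pohozaev identity}

\begin{lemma}\label{lem:poh}
If $\omega>0$ and $v\in H\setminus\{0\}$ is a weak solution of
$(-\Delta)^sv+\omega v=g(v)$, then $P(v)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pos}, $v>0$. Suppose that $P(v)\ne0$, and put
$d_t:=\|v_t-v\|$. All limits below are two-sided limits as $t\to1$. Since $v$
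is a critical point of the $C^1$ functional $J_0+\frac\omega2\|\cdot\|_2^2$
and $\|v_t\|_2=\|v\|_2$, we have $J_0(v_t)-J_0(v)=o(d_t)$. By \eqref{eq:dil},
the same difference equals $(\frac12P(v)+o(1))(t-1)$. Hence $d_t>0$ for
$t\ne1$ near $1$, and
\begin{equation}\label{eq:slow}
 |t-1|=o(d_t).
\end{equation}
Consider the unit vectors $\psi:=(v_t-v)/d_t$, whose dependence on $t$ is left
implicit. For $\varphi\in C_c^\infty(\R^N)$,
\[
 \int\psi\varphi=\frac1{d_t}\int v\,(\varphi_{1/t}-\varphi)
 =O\Bigl(\frac{|t-1|}{d_t}\Bigr)\to0.
\]
Thus $\psi\rightharpoonup0$ in $H$. We shall reach a contradiction by showing
that $\|\psi\|\to0$.

By \eqref{eq:dil}, the dilated function solves
\[
 t^{-1}(-\Delta)^sv_t+\omega v_t=t^{-p}g_p(v_t)+t^{-\beta}g_q(v_t).
\]
So $(-\Delta)^sv_t+\omega v_t=g(v_t)+O(|t-1|)$ in $H^*$. Subtract the equation
of $v$, divide by $d_t$, and test with $\psi_+$. By \eqref{eq:parts} and
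\eqref{eq:slow},
\begin{equation}\label{eq:test}
 \E(\psi_+)\le\E(\psi,\psi_+)=\sum_{r\in\{p,q\}}(X_r+Z_r)+o(1),
\end{equation}
where
\[
 X_r:=D\Bigl(\frac{v_t^r-v^r}{d_t},\ v_t^{r-1}\psi_+\Bigr),\qquad
 Z_r:=D\Bigl(v^r,\ \frac{v_t^{r-1}-v^{r-1}}{d_t}\,\psi_+\Bigr).
\]
Since $v+v_t\to2v$ in $H$, the mean value theorem and
Lemma~\ref{lem:weak}(i) give
\begin{align*}
 |X_r|&\le C\|(v+v_t)^{r-1}\psi\|_\tau^2\to0,\\
 Z_r&\le(r-1)D\bigl(v^r,(v+v_t)^{r-2}\psi^2\bigr)\to0
 \qquad\text{if }r\ge2.
\end{align*}
If $r<2$, concavity gives $v_t^{r-1}-v^{r-1}\le(r-1)v^{r-2}(v_t-v)$, so that
\[
 Z_r\le(r-1)\int\frac{g_r(v)}v\,\psi_+^2.
\]
Choose $\vartheta\in(0,1)$ with $r-1\le\vartheta$ for each $r\in\{p,q\}$ that is
less than $2$. By \eqref{eq:picone}, the right-hand side of \eqref{eq:test} is
at most $\vartheta\E(\psi_+)+o(1)$. Hence $\|\psi_+\|\to0$, that is,
\begin{equation}\label{eq:plus}
 \|(v_t-v)_+\|=o(d_t).
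\end{equation}

Finally, $v-v_t=(v_{1/t}-v)_t$. Dilation by $t$ commutes with taking positive
parts, and it changes the norm by a factor between $1$ and $\sqrt t$. Applying
\eqref{eq:plus} with $1/t$ in place of $t$, we obtain
$\|(v_t-v)_-\|=o(d_{1/t})=o(d_t)$. Thus
$1=\|\psi\|\le\|\psi_+\|+\|\psi_-\|\to0$, a contradiction.
\end{proof}

\section{The nonautonomous problem}\label{sec:non}

For $\varepsilon>0$ put
\[
 Q_\varepsilon(u):=\int V(\varepsilon x)u^2\,dx,\qquad
 J_\varepsilon:=J_0+\tfrac12Q_\varepsilon\ge J_0.
\]
For $u\in S(a)$, the map $\pi_u\varphi:=\varphi-a^{-1}(\int u\varphi)u$
projects $H$ onto the tangent space of $S(a)$ at $u$. Let
$|dJ_\varepsilon|(u)$ be the norm of the restriction of $J_\varepsilon'(u)$ to
this space; it is continuous in $u$. The approximate multiplier
\begin{equation}\label{eq:Lambda}
 \Lambda_\varepsilon(u):=\frac1aJ_\varepsilon'(u)[u]
 =\frac1a\bigl(P(u)+Q_\varepsilon(u)-(1-\gamma)B_q(u)\bigr)
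\end{equation}
satisfies
\begin{equation}\label{eq:lagr}
 J_\varepsilon'(u)[\varphi]-\Lambda_\varepsilon(u)\int u\varphi
 =J_\varepsilon'(u)[\pi_u\varphi]\qquad(\varphi\in H).
\end{equation}

\subsection{Localization by the Pohozaev quotient}

By Lemma~\ref{lem:min}, the set $\mathcal G$ is bounded, and there are
$\kappa\in(0,1)$ and $L>0$ such that
\[
 (1-\gamma)B_q(w)>\kappa a,\qquad \|R'(w)\|_{H^*}<L\qquad(w\in\mathcal G).
\]
With $C_0$ from Lemma~\ref{lem:weak}, fix $\rho>0$ such that
\begin{equation}\label{eq:rho}
 C_0(\rho^{2p-2}+\rho^{2q-2})<\kappa.
\end{equation}

\begin{lemma}\label{lem:slab}
There is $\delta>0$ such that, for every $\varepsilon>0$, each element of
\[
 \Sigma_\varepsilon:=\{u\in S(a):|R(u)|\le\delta,\
 J_\varepsilon(u)\le m+\delta\}
\]
satisfies
\[
 \dist_H(u,\mathcal G)<\rho,\qquad \|R'(u)\|_{H^*}<L,\qquad
 Q_\varepsilon(u)<\tfrac12aV_\infty,\qquad \Lambda_\varepsilon(u)<-\kappa.
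\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\varepsilon_n,u_n)$ for $\delta=1/n$.
Since $J_0\le J_{\varepsilon_n}$, Lemma~\ref{lem:min} shows that translates of a
subsequence converge to some $w\in\mathcal G$. In particular $J_0(u_n)\to m$,
which forces $Q_{\varepsilon_n}(u_n)\to0$. By \eqref{eq:Lambda},
$\Lambda_{\varepsilon_n}(u_n)\to-(1-\gamma)B_q(w)/a<-\kappa$. So all four
inequalities hold for large $n$, a contradiction.
\end{proof}

\subsection{Palais--Smale sequences}

We fix this $\delta$. The next lemma covers both a fixed $\varepsilon$ and the
semiclassical limit.

\begin{lemma}\label{lem:PS}
Let $0<\varepsilon_n\to\varepsilon\in[0,\infty)$,
$u_n\in\Sigma_{\varepsilon_n}$, and $|dJ_{\varepsilon_n}|(u_n)\to0$. Along a
subsequence, there are $z_n\in\R^N$ such that $u_n(\,\cdot+z_n)\to v$ in $H$
and $\varepsilon_nz_n\to\xi\in\R^N$. The limit $v\in S(a)$ is positive and, for
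some $\lambda\le-\kappa$, solves
\begin{equation}\label{eq:limit}
 (-\Delta)^sv+V(\xi+\varepsilon x)v=\lambda v+g(v).
\end{equation}
If $\varepsilon=0$, then $v\in\mathcal P$.
\end{lemma}

\begin{proof}
We pass to subsequences without comment. By Lemmas~\ref{lem:slab}
and~\ref{lem:min}, there are $z_n\in\R^N$ and $w\in\mathcal G$ such that
$v_n:=u_n(\,\cdot+z_n)$ satisfies $\limsup\|v_n-w\|\le\rho$. Let
$v_n\rightharpoonup v$, $y_n:=v_n-v$, and $\|y_n\|\to\ell$. Since
$\|v_n-w\|^2=\|y_n\|^2+\|v-w\|^2+o(1)$, we have $\ell\le\rho$.

The numbers $\lambda_n:=\Lambda_{\varepsilon_n}(u_n)<-\kappa$ are bounded, so
$\lambda_n\to\lambda\le-\kappa$. With
$V_n(x):=V(\varepsilon_nz_n+\varepsilon_nx)$, identity \eqref{eq:lagr} gives
\begin{equation}\label{eq:approx}
 (-\Delta)^sv_n+(V_n-\lambda_n)v_n-g(v_n)\to0\quad\text{in }H^*.
\end{equation}
Test this with $y_n$. We have $\kappa\le V_n-\lambda_n\le C$ and
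$A(v,y_n)\to0$, and $\int|v||y_n|\to0$ by Lemma~\ref{lem:weak}(i). Hence
Lemma~\ref{lem:weak}(iii) yields
\[
 \kappa\ell^2\le C_0(\ell^{2p}+\ell^{2q}).
\]
By \eqref{eq:rho} and $\ell\le\rho$, this means that $\ell=0$. So $v_n\to v$ in
$H$ and almost everywhere.

If $|\varepsilon_nz_n|\to\infty$, Fatou's lemma gives
$\liminf Q_{\varepsilon_n}(u_n)=\liminf\int V_nv_n^2\ge aV_\infty$, contrary to
Lemma~\ref{lem:slab}. Thus $\varepsilon_nz_n\to\xi$, and
$V_n(x)\to V(\xi+\varepsilon x)$ pointwise and boundedly. Now \eqref{eq:limit}
follows from \eqref{eq:approx}, and $v>0$ by Lemma~\ref{lem:pos}. If
$\varepsilon=0$, apply Lemma~\ref{lem:poh} with $\omega=V(\xi)-\lambda>0$.
\end{proof}

It follows that there is $\mu>0$ such that
\begin{equation}\label{eq:gap}
 |dJ_\varepsilon|(u)\ge\mu\qquad\text{whenever }
 0<\varepsilon<\mu,\quad u\in\Sigma_\varepsilon,\quad |R(u)|\ge\delta/2.
\end{equation}
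Indeed, counterexamples $u_n$ for $\mu=1/n$ would satisfy $R(u_n)\to0$ along a
subsequence, by the last assertion of Lemma~\ref{lem:PS}.

\section{Existence and concentration}\label{sec:ex}

Fix $\phi\in\mathcal G$. By the remarks after \eqref{eq:dil},
\[
 J_0(\phi_t)<m\quad(t\ne1),\qquad R(\phi_{1/2})>0>R(\phi_2).
\]
We have $Q_\varepsilon(\phi_t)=\int V(\varepsilon t^{-1/(2s)}x)\phi^2\,dx$ and
$V(0)=0$, so dominated convergence gives
\[
 0<h_\varepsilon:=\varepsilon+\max_{1/2\le t\le2}Q_\varepsilon(\phi_t)\to0
 \qquad(\varepsilon\to0).
\]
Choose $\varepsilon_a\in(0,\mu)$ such that, for $0<\varepsilon<\varepsilon_a$,
\begin{equation}\label{eq:h}
 2h_\varepsilon<\min\Bigl\{\delta,\ \frac{\mu\delta}{2L},\
 m-J_0(\phi_{1/2}),\ m-J_0(\phi_2)\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:flow}
For $0<\varepsilon<\varepsilon_a$ and $T>0$, there is $u\in\Sigma_\varepsilon$
with $J_\varepsilon(u)\le m+2h_\varepsilon$ and
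$|dJ_\varepsilon|(u)\le2h_\varepsilon/T$.
\end{lemma}

\begin{proof}
Write $h=h_\varepsilon$. There is a locally Lipschitz tangent field $Y$ on all
of $S(a)$ with
\[
 \|Y(u)\|<1,\qquad J_\varepsilon'(u)[Y(u)]>|dJ_\varepsilon|(u)-h/T.
\]
Indeed, at each point some tangent vector $\varphi$ satisfies both inequalities,
the field $u\mapsto\pi_u\varphi$ satisfies them nearby, and these local fields
can be glued by a locally Lipschitz partition of unity. Since $Y$ is bounded
and $S(a)$ is closed in $H$, the flow of $-Y$ is global and continuous. Let
$\eta(\theta,t)$ be the position at time $\theta$ of the trajectory that starts
at $\phi_t$. For $0\le\theta\le T$ and $1/2\le t\le2$,
\begin{equation}\label{eq:descent}
 J_\varepsilon(\eta(\theta,t))
 +\int_0^\theta|dJ_\varepsilon|(\eta(\sigma,t))\,d\sigma
 \le J_\varepsilon(\phi_t)+h\le J_0(\phi_t)+2h.
\end{equation}

On $\mathcal P$ we have $J_\varepsilon\ge J_0\ge m$. By \eqref{eq:h} and
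\eqref{eq:descent}, the trajectories from $\phi_{1/2}$ and $\phi_2$ do not meet
$\mathcal P$ up to time $T$. Hence $R(\eta(T,1/2))>0>R(\eta(T,2))$, and
$\eta(T,t_0)\in\mathcal P$ for some $t_0$. For $u(\theta):=\eta(\theta,t_0)$,
inequality \eqref{eq:descent} now gives
\begin{equation}\label{eq:budget}
 J_\varepsilon(u(\theta))\le m+2h\quad(0\le\theta\le T),\qquad
 \int_0^T|dJ_\varepsilon|(u(\theta))\,d\theta\le2h.
\end{equation}

We claim that $u(\theta)\in\Sigma_\varepsilon$ for all $\theta\in[0,T]$. If
not, then $|R(u(\theta))|>\delta$ for some $\theta$, while $R(u(T))=0$. So there
is a time interval on which $|R(u(\theta))|$ passes from $\delta$ to $\delta/2$
and stays between these values. On this interval
$u(\theta)\in\Sigma_\varepsilon$. By Lemma~\ref{lem:slab} and $\|Y\|<1$, its
length is at least $\delta/(2L)$. By \eqref{eq:gap}, it contributes at least
$\mu\delta/(2L)>2h$ to the integral in \eqref{eq:budget}. This contradiction
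proves the claim. It remains to take a time at which the integrand in
\eqref{eq:budget} is smallest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\varepsilon<\varepsilon_a$. Let $u_n$ be given by Lemma~\ref{lem:flow}
with $T=n$, and apply Lemma~\ref{lem:PS} with $\varepsilon_n=\varepsilon$. Since
$z_n\to\xi/\varepsilon$, a subsequence of $(u_n)$ converges in $H$ to
$u_\varepsilon:=v(\,\cdot-\xi/\varepsilon)$. Thus
\begin{equation}\label{eq:sol}
 u_\varepsilon\in\Sigma_\varepsilon,\qquad
 |dJ_\varepsilon|(u_\varepsilon)=0,\qquad
 J_\varepsilon(u_\varepsilon)\le m+2h_\varepsilon.
\end{equation}
As $u_\varepsilon>0$, equation \eqref{eq:limit} says that $u_\varepsilon$ solves
\eqref{eq:main} with some $\lambda_\varepsilon\le-\kappa$. Equation
\eqref{eq:main} is odd in $u$, so $(-u_\varepsilon,\lambda_\varepsilon)$ is a
second solution.

Now let $\varepsilon_n\to0$. By \eqref{eq:sol} and Lemma~\ref{lem:PS}, along a
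subsequence $u_{\varepsilon_n}(\,\cdot+z_n)\to w$ in $H$ and
$\varepsilon_nz_n\to\xi$, where $w\in\mathcal P$ is a positive solution of
\eqref{eq:limit} with $\varepsilon=0$. Moreover,
\[
 m+\frac a2V(\xi)\le J_0(w)+\frac a2V(\xi)
 =\lim_{n\to\infty}J_{\varepsilon_n}(u_{\varepsilon_n})\le m.
\]
Hence $V(\xi)=0$ and $J_0(w)=m$. In particular
$\dist(\varepsilon_nz_n,M)\to0$, and $w$ solves \eqref{eq:main} with
$V\equiv0$.

Since $w>0$, it belongs to the set \eqref{eq:Pset} and $E(w)=m$. If $u$ is any
element of that set, then $P(|u|)\le0$ by \eqref{eq:parts}, and
Lemma~\ref{lem:scale} gives
\[
 m\le K(|u|)\le\frac{\beta-1}{2\beta}A(u)+\frac{p-\beta}{2p\beta}B_p(|u|)=E(u).
\]
Therefore $w$ is a ground state.
\end{proof}

\end{document}
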